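\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{rems}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$\Spin(10)$ integrals with two or three spinors]
{A transformation of $\Spin(10)$ elliptic hypergeometric integrals
with two or three spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the identity of elliptic hypergeometric integrals predicted by the
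duality of Berkooz, Cho, Kraus and Strassler for $\Spin(10)$, with two or
three spinors and arbitrarily many vectors.  For three spinors we prove a
stronger identity, in which the spinor parameters are independent and the
dual group is $\SU(n)\times\SU(4)$.  Adjointness of difference operators
shows that the two sides satisfy a common recurrence, and a single residue
then identifies them.  The corresponding identities for $\Spin(9)$ follow.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{BCKS}, Berkooz, Cho, Kraus and Strassler proposed a dual
description of the four-dimensional $\mathcal N=1$ gauge theory with group
$\Spin(10)$, $N$ vectors and $k$ spinors.  The dual gauge group is
$\SU(n)\times\Sp(2k-2)$, where
\[
n=N+2k-7.
\]
By work of R\"omelsberger \cite{Rom} and of Dolan and Osborn \cite{DO}, such
a duality predicts an identity between two elliptic hypergeometric
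integrals, the superconformal indices of the two theories.  In the notation
fixed below, the index of the $\Spin(10)$ theory is
\begin{equation}\label{eq:E}
E(t)=\Bigl\la
\prod_{1\le a\le N}\prod_{1\le i\le 5}\Gamma(t_az_i^{\pm1})
\prod_{1\le\alpha\le k}\prod_{\mu}\Gamma(s_\alpha z^\mu)
\Bigr\ra_{\Spin(10)},
\end{equation}
where $\mu$ runs over the $16$ weights of a half-spin representation.

The dual theory exhibits only an $\SU(2)$ subgroup of the group $\SU(k)$
that rotates the spinors.  Accordingly, take
$s_\alpha=s\xi^{k+1-2\alpha}$.  Put $T=t_1\cdots t_N$ and $h^2=pq$, assume
that $(s^{2k}T)^2=(pq)^{n-1}$, and let $Y=h^n/(s^2T)$.  The prediction is
then
\begin{align}\label{eq:BCKS}
E(t)={}&\prod_{a\le b}\Gamma(t_at_b)
\prod_a\prod_{|j|<k}\Gamma(s^2\xi^{2j}t_a)\\
&\times\Bigl\la K_{\Sp}(y)\prod_{i\le j}\Gamma(y_iy_j)
\prod_{i,a}\Gamma\Bigl(\frac{h}{t_ay_i}\Bigr)
\prod_i\prod_{|j|<k}\Gamma\Bigl(\frac{hy_i}{s^2\xi^{2j}}\Bigr)
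\Bigr\ra_Y.\notag
\end{align}
Here the outer integral is of type $\SU(n)$, with $y_1\cdots y_n=Y$, and
\begin{equation}\label{eq:KSp}
K_{\Sp}(y)=\Bigl\la\prod_{1\le j<k}\Bigl(
\prod_{1\le i\le n}\Gamma\Bigl(\frac{h\xi^{\pm1}w_j^{\pm1}}{y_i}\Bigr)
\prod_{\substack{l\text{ odd}\\|l|\le 2k-3}}\Gamma(s^2\xi^lw_j^{\pm1})
\Bigr)\Bigr\ra_{\Sp(2k-2)}.
\end{equation}

For Seiberg's duality with unitary or symplectic groups, the analogous
identities are the transformations of Rains \cite{xforms}, which extend
Spiridonov's elliptic beta integral \cite{Spi}.  Orthogonal groups without
spinors are obtained by specializing the symplectic case \cite{DO,SV}; see
\cite{KY,HRW} for recent results on these and other dualities.  Dualities
with spinors were found by Pouliot \cite{Pou}, and the case $k=1$ of the
duality above is due to Pouliot and Strassler \cite{PS} and Kawano
\cite{Kaw}.  Spiridonov and Vartanov wrote down the resulting conjectures
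for one $\Spin(10)$ spinor and its descendants in \cite[\S5]{SV}.  We do not
consider that case here.  For $k\ge2$ the dual group is no longer simple.
The duality has passed a number of physical tests \cite{BCKS}, but we know of
no proof of \eqref{eq:BCKS} for general $N$ and any $k\ge2$.

In the present paper we prove \eqref{eq:BCKS} for $k=2$ and $k=3$ and all
$n\ge2$ (Corollary \ref{cor:BCKS}).  For three spinors, \eqref{eq:BCKS}
describes $E$ only on the hypersurface $s_1s_3=s_2^2$.  We remove this
restriction by replacing $\Sp(4)$ with $\SU(4)$ (Theorem \ref{thm:main}).
We have not found this more general identity in the literature, even as a
conjecture.  Our method does not reach $k\ge4$, and \eqref{eq:BCKS} remains
open in that range.

The method comes from Rains's treatment of Gustafson's integral and of the
Koornwinder polynomials in \cite[\S2]{diffint}.  There a sum over a Weyl
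orbit is evaluated by showing that it has no poles, a shift of contour turns
the evaluation into a recurrence, and the remaining freedom is removed by
residue calculus.  We carry out the same three steps for the orbit of the
vector representation of $\Spin(10)$.  The recurrence that results is the
one satisfied by a type I integral on $\SU(n)$; relations of this kind were
studied in \cite{recur}.  It forces $E$ to be a transform of its own
residue, and that residue is the integrand of the dual theory.  Difference
equations and singularities were combined earlier by Ito and Noumi \cite{IN}
to evaluate an elliptic integral of type $G_2$.  The use of residues of an
index to describe symmetry breaking is due to Gaiotto, Rastelli and Razamat
\cite{GRR}.

\subsection*{Notation}
Let $0<|p|,|q|<1$, and fix $h$ with $h^2=pq$.  We write
$(x;q)=\prod_{j\ge0}(1-q^jx)$ and
\[
\theta(x)=(x;p)(p/x;p),\qquad
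\Gamma(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx},\qquad
\kappa=(p;p)(q;q).
\]
Multiple arguments and signs $\pm$ denote products.  We have
\[
\theta(px)=\theta(1/x)=-\theta(x)/x,\qquad
\Gamma(qx)=\theta(x)\Gamma(x),\qquad \Gamma(x)\Gamma(pq/x)=1.
\]
The function $\Gamma_1(x)=(1-x)\Gamma(x)$ is holomorphic near the unit
circle, and $\Gamma_1(1)=1/\kappa$.  The function $1/\Gamma(x^{\pm1})$ is
$\theta(x)$ times a holomorphic function on $\mathbb C^*$.

For a compact connected group $G$ of rank $r$ with Weyl group $W$, put
\[
\la f\ra_G=\frac{\kappa^r}{|W|}\int
\frac{f(z)}{\prod_{\gamma\text{ a root}}\Gamma(z^\gamma)}\,dz,
\]
where $dz$ is the Haar probability measure on a maximal torus.  We write
$\la f(y)\ra_Y$ for the same integral with $G=\SU(n)$, taken over the
translated torus $y_1\cdots y_n=Y$, $|y_i|=|Y|^{1/n}$.

The torus of $\Spin(2r)$ is the double cover of the torus with coordinates
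$z_1,\dots,z_r$ on which $z^\mu$ is defined for all $\mu\in\{\pm\frac12\}^r$.
The roots are $z_i^{\pm1}z_j^{\pm1}$.  For $\Spin(10)$, the letter $\mu$
always denotes such a vector with an even number of negative entries.
Finally, $T_J=\prod_{a\in J}t_a$ and $S=s_1\cdots s_k$.

\section{Difference operators}

From now on $k\in\{2,3\}$ and $n=N+2k-7\ge2$.  We write the spinor
parameters, with no loss of generality, as
\[
(s_1,s_2)=(s\xi,s/\xi)\qquad\text{or}\qquad
(s_1,s_2,s_3)=(s\xi^2,sc,s/\xi^2).
\]
Let $\cV$ be the list of the $2k-1$ products $s_\alpha s_\beta$ with
$\alpha\le\beta\le\alpha+1$.  In both cases
\begin{equation}\label{eq:prodV}
s_1s_k=s^2,\qquad \prod_{v\in\cV}v=S^4/s^2.
\end{equation}

\begin{defn}
For $k=2$ let $K(y)=K_{\Sp}(y)$.  For $k=3$ let
\begin{align*}
K(y)=\frac1{\Gamma(c^2)}\Bigl\la
\prod_{1\le j<l\le4}\Gamma(cw_jw_l)\prod_{1\le j\le4}\Bigl(
&\Gamma\Bigl(\frac{s^2cw_j}{\xi},\frac{s^2w_j}{\xi^3},
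\frac{s^2c\xi}{w_j},\frac{s^2\xi^3}{w_j}\Bigr)\\
&\prod_{1\le i\le n}\Gamma\Bigl(\frac{h\xi w_j}{y_i},
\frac{h}{\xi w_jy_i}\Bigr)\Bigr)\Bigr\ra_{\SU(4)},
\end{align*}
where $w_1w_2w_3w_4=1$.  In both cases put $Y=h^n/(s^2T)$ and
\begin{align*}
Z(t)&=\prod_{1\le a\le b\le N}\Gamma(t_at_b)
\prod_{1\le a\le N}\prod_{v\in\cV}\Gamma(vt_a),\\
\Phi(y)&=K(y)\prod_{1\le i\le j\le n}\Gamma(y_iy_j)
\prod_{1\le i\le n}\prod_{v\in\cV}\Gamma(hy_i/v),\\
M(t)&=\Bigl\la\Phi(y)\prod_{1\le i\le n}\prod_{1\le a\le N}
\Gamma\Bigl(\frac{h}{t_ay_i}\Bigr)\Bigr\ra_Y.
\end{align*}
The parameters are {\em balanced} if $(S^2T)^2=(pq)^{n-1}$.  They are
{\em admissible} if, in addition, with $\rho=|Y|^{1/n}$,
\[
|t_a|,\ |s_\alpha|,\ |s^2\xi^{\pm(2k-3)}|,\ \rho<1,\qquad
|h/t_a|,\ |h\xi^{\pm1}|<\rho,\qquad |h|\rho<|v|\quad(v\in\cV),
\]
and, when $k=3$, also $|h|<|c|<1$.
\end{defn}

The inequalities keep the poles of the integrands on the proper sides of the
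tori, so $E$, $Z$ and $M$ are holomorphic on the admissible set.  Our aim is
to prove that $E=ZM$.  We begin with a familiar identity.

\begin{lem}\label{lem:sum}
Let $F$ be holomorphic on $\mathbb C^*$, and let $c_1,\dots,c_m$ be distinct
modulo powers of $p$.  If $F(x)/\prod_j\theta(x/c_j)$ is invariant under
$x\mapsto px$, then
\[
\sum_{j}\frac{F(c_j)}{\prod_{l\ne j}\theta(c_j/c_l)}=0.
\]
This applies in particular to $F(x)=\prod_{j=1}^m\theta(x/b_j)$ when
$\prod_jb_j=\prod_jc_j$.
\end{lem}

\begin{proof}
The residues of an elliptic differential sum to zero.
\end{proof}

The next identity is special to $\Spin(10)$.  Let $w$ run over the ten
weights $z_i^{\pm1}$ of the vector representation.  For $w=z_i^{\sigma}$
with $\sigma=\pm1$, define
\[
P(w)=\prod_{j\ne i}\theta(wz_j^{\pm1}),\qquad
\Psi(w;s_1,\dots,s_k)=\prod_{1\le\alpha\le k}\
\prod_{\mu:\,\sigma\mu_i>0}\theta(s_\alpha z^\mu).
\]

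\begin{lem}\label{lem:key}
Suppose that $g_1\cdots g_6=S^4$, and that the list $g_1,\dots,g_6$ contains
all the products $s_\alpha s_\beta$ with $\alpha\le\beta$.  Then
\[
\sum_w w^{7-2k}\,\theta(g_1/w,\dots,g_6/w)\,
\frac{\Psi(w;s_1,\dots,s_k)}{P(w)}=0.
\]
\end{lem}

\begin{proof}
Call the sum $\Sigma(z)$.  It is invariant under the Weyl group, and by
continuity we may take the parameters generic.

Let $\gamma\in\mathbb Z^5$ have even sum.  We claim that
\begin{equation}\label{eq:quasi}
\Sigma(p^\gamma z)=p^{-(k-1)|\gamma|^2}z^{-(2k-2)\gamma}\,\Sigma(z).
\end{equation}
By symmetry it is enough to check this for the term $w=z_1$.  Under
$z\mapsto p^\gamma z$, a factor $\theta(bz^\nu)$ is multiplied by
$(-bz^\nu)^{-m}p^{-m(m-1)/2}$, where $m=\nu\cdot\gamma$.  Count the factors
of $P$ negatively.  The sum of the exponents $\nu$ is then
$(-6+4k-8)e_1$.  It produces no sign, and its contribution
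$p^{(2k-7)\gamma_1}$ is cancelled by that of $w^{7-2k}$.  The constants $b$
contribute $(g_1\cdots g_6/S^4)^{\gamma_1}=1$.  The sum of the squares
$(\nu\cdot\gamma)^2$ is
\[
6\gamma_1^2+2k|\gamma|^2-8\gamma_1^2-2\sum_{j>1}\gamma_j^2
=(2k-2)|\gamma|^2.
\]
This proves \eqref{eq:quasi}.

The poles of $\Sigma$ are at most simple, and lie on divisors where a root
is a power of $p$.  The divisor where a root equals $1$ is fixed pointwise
by the corresponding reflection, so an invariant function cannot have a
simple pole there.  The other divisors are translates of these, so
\eqref{eq:quasi} shows that $\Sigma$ is holomorphic.  Call a curve
$y\mapsto y^{e_1-e_2}z$ a {\em line}.  By \eqref{eq:quasi}, on any line
$\Sigma$ either vanishes identically or has exactly $4k-4$ zeros modulo
powers of $p$.

Now restrict $\Sigma$ to the divisor $s_1z^{\mu_0}=1$, where
$\mu_0=(\frac12,\dots,\frac12)$.  Put $x_i=1/z_i$ and
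$X_\alpha=s_\alpha/s_1$, so that $x_1\cdots x_5=s_1^2$.  The five terms
$w=z_i$ vanish.  For the others,
\[
\Psi(x_i)=\prod_\alpha\prod_{j\ne i}
\theta(X_\alpha x_ix_j,\,s_1s_\alpha/x_j),\qquad
P(x_i)=\prod_{j\ne i}\theta(x_ix_j,\,x_i/x_j).
\]
Hence $\Sigma=\Sigma'\prod_{\alpha,j}\theta(s_1s_\alpha/x_j)$, where
\[
\Sigma'=\sum_{1\le i\le5}x_i^{7-2k}g'(x_i)
\prod_{j\ne i}\frac{\prod_{\alpha\ge2}\theta(X_\alpha x_ix_j)}
{\theta(x_i/x_j)},\qquad
g'(w)=\frac{\prod_l\theta(g_l/w)}{\prod_\alpha\theta(s_1s_\alpha/w)}.
\]

Restrict further to $X_2x_1x_2=1$, so that $x_3x_4x_5=s_1s_2$.  The terms
$i=1,2$ of $\Sigma'$ vanish.  If $\{i,j,l\}=\{3,4,5\}$, then
\[
\theta(X_2x_ix_1,X_2x_ix_2)=\theta(x_i/x_2,x_i/x_1),\qquad
X_\alpha x_ix_j=s_2s_\alpha/x_l.
\]
Thus $\Sigma'$ is a multiple of
\[
\sum_{3\le i\le5}\frac{F(x_i)}
{\prod_{j\in\{3,4,5\}\setminus\{i\}}\theta(x_i/x_j)},\qquad
F(w)=w^{7-2k}g'(w)\,
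\frac{\prod_{\alpha\ge3}\theta(X_\alpha x_1w,X_\alpha x_2w)}
{\prod_{\alpha\ge2}\theta(s_2s_\alpha/w)}.
\]
In both cases $F(w)$ is a constant times $\theta(w/b_1,w/b_2,w/b_3)$.  For
$k=2$ the $b_j$ are the three remaining $g_l$.  For $k=3$ they are $s_3^2$,
$1/(X_3x_1)$ and $1/(X_3x_2)$.  Either way $b_1b_2b_3=s_1s_2=x_3x_4x_5$, and
the sum vanishes by Lemma \ref{lem:sum}.

By symmetry, $\Sigma'$ vanishes whenever $X_2x_ix_j=1$ with $i\ne j$.  On a
generic line inside the divisor $s_1z^{\mu_0}=1$, this gives six zeros of
$\Sigma$, and the factors $\theta(s_1s_\alpha/x_j)$ with $j=1,2$ give $2k$
more.  Since $2k+6>4k-4$, the function $\Sigma$ vanishes on that divisor.
By symmetry again, it vanishes on every divisor $s_\alpha z^\mu=1$.  A
generic line meets these divisors in $8k>4k-4$ points, so $\Sigma=0$.
\end{proof}

To turn this into a recurrence we use the adjointness of the shifts
$w\mapsto qw$ and $w\mapsto w/q$.  Let $\Delta(z;t;s_1,\dots,s_k)$ be the
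function inside the brackets in \eqref{eq:E}.  Fix $q^{1/2}$, and put
$s'_\alpha=q^{-1/2}s_\alpha$.

\begin{lem}\label{lem:adj}
Let $|t_a|,|s_\alpha|<|q|$, let $J\subset\{1,\dots,N\}$, and let $X$ be
holomorphic on $\mathbb C^*$.  Then for each of the ten weights $w$,
\begin{multline*}
\Bigl\la\Delta(z;t;s_1,\dots,s_k)\,
\frac{X(w)\prod_{a}\theta(t_aw)}{P(w)\prod_{a\in J}\theta(t_a/qw)}
\Bigr\ra_{\Spin(10)}\\
=\Bigl\la\Delta(z;t;s'_1,\dots,s'_k)\,X(w/q)\prod_{a\notin J}\theta(t_a/w)\,
\frac{\Psi(1/w;s'_1,\dots,s'_k)}{P(1/w)}\Bigr\ra_{\Spin(10)}.
\end{multline*}
\end{lem}

\begin{proof}
Let $w=z_i^\sigma$, and let $\tau$ be the translation that multiplies $w$ by
$q$ and $z^\mu$ by $q^{\sigma\mu_i}$.  Write $\tilde\Delta$ for $\Delta$
divided by the gamma functions of the roots.  Then
\[
\frac{\tilde\Delta(\tau z;t;s'_1,\dots,s'_k)}
{\tilde\Delta(z;t;s_1,\dots,s_k)}
=\prod_a\frac{\theta(t_aw)}{\theta(t_a/qw)}
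\prod_{j\ne i}\frac{\theta(z_j^{\pm1}/qw)}{\theta(wz_j^{\pm1})}
\prod_\alpha\prod_{\sigma\mu_i<0}\frac1{\theta(s_\alpha z^\mu/q)}.
\]
So the integrand on the left is the integrand on the right, evaluated at
$\tau z$.  The latter is holomorphic for $|q|\le|w|\le1$ and $|z_j|=1$
($j\ne i$), since the zeros of $P(1/w)$ are cancelled by the roots.  We may
therefore move the contour.
\end{proof}

Write $t^{(a)}$ for the vector $t$ with $t_a$ replaced by $t_a/q$.

\begin{thm}\label{thm:recur}
Let $J\subset\{1,\dots,N\}$ have $n+1$ elements, and put
$\beta=s^2T/(qT_J)$.  Suppose that $|t_a|,|s_\alpha|<|q|$, and that the
parameters are generic subject to $t^{(a)}$ being admissible for all
$a\in J$.  Then both $H=M$ and $H=E/Z$ satisfy
\begin{equation}\label{eq:recur}
\sum_{a\in J}\frac{\theta(\beta t_a)}
{t_a\prod_{b\in J\setminus\{a\}}\theta(t_b/t_a)}\,H(t^{(a)})=0.
\end{equation}
\end{thm}

\begin{proof}
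All the integrals $M(t^{(a)})$ have the same value $Y=qh^n/(s^2T)$.  Their
integrands are a common function times $\prod_i\theta(h/t_ay_i)$.  Apply
Lemma \ref{lem:sum} at the points $c_a=h/t_a$, $a\in J$, to
\[
F(x)=\theta\Bigl(\frac{xY}{\prod_{a\in J}c_a}\Bigr)\prod_i\theta(x/y_i).
\]
At $x=c_a$ the first factor is
$\theta(1/\beta t_a)=-\theta(\beta t_a)/\beta t_a$.  This gives
\eqref{eq:recur} for $M$.

For $E/Z$, note that
\begin{align*}
\frac{Z(t)}{Z(t^{(a)})}&=\theta(t_a^2/q^2)\prod_{v\in\cV}\theta(vt_a/q)
\prod_{1\le b\le N}\theta(t_at_b/q),\\
\Delta(z;t^{(a)};s_1,\dots,s_k)&=
\frac{\Delta(z;t;s_1,\dots,s_k)}{\prod_i\theta(t_az_i^{\pm1}/q)}.
\end{align*}
Up to a common factor, the left side of \eqref{eq:recur} is therefore the
integral of $\Delta(z;t;s_1,\dots,s_k)$ times
\begin{equation}\label{eq:insertion}
\sum_{a\in J}\frac{F(t_a)}
{\prod_{b\in J\setminus\{a\}}\theta(t_a/t_b)\prod_w\theta(t_a/qw)},
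\end{equation}
where now
\[
F(x)=x^n\theta(\beta x)\theta(x^2/q^2)\prod_{v\in\cV}\theta(vx/q)
\prod_{1\le b\le N}\theta(xt_b/q).
\]
The numerator and the denominator of
$F(x)/\prod_{a\in J}\theta(x/t_a)\prod_w\theta(x/qw)$ both have degree
$N+2k+4$.  By \eqref{eq:prodV}, the substitution $x\mapsto px$ multiplies
this ratio by $p^{n-1}q^{n+1}/(S^2T)^2$.  That is $1$, since $t^{(a)}$ is
balanced.  Lemma \ref{lem:sum} thus replaces \eqref{eq:insertion} by a sum
over the ten points $x=qw$.  Up to a constant, this sum is
\[
\sum_w\frac{X(w)\prod_a\theta(t_aw)}{P(w)\prod_{a\in J}\theta(t_a/qw)},
\qquad X(w)=w^{-1}\theta(q\beta w)\prod_{v\in\cV}\theta(vw).
\]

Apply Lemma \ref{lem:adj} to each term, and then replace $w$ by $1/w$ in the
sum.  Since $N-|J|=6-2k$, we obtain a constant times the integral of
$\Delta(z;t;s'_1,\dots,s'_k)$ times
\[
\sum_w w^{7-2k}\theta(\beta/w)\prod_{v\in\cV}\theta(v/qw)
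\prod_{a\notin J}\theta(1/t_aw)\,\frac{\Psi(w;s'_1,\dots,s'_k)}{P(w)}.
\]
The six numbers $\beta$, $v/q$ and $1/t_a$ have product
$(s'_1\cdots s'_k)^4$.  They include every $s'_\alpha s'_\beta$, because
when $k=3$ the set $J$ is everything and $\beta=s'_1s'_3$.  The sum
therefore vanishes by Lemma \ref{lem:key}.
\end{proof}

\section{Residues}

The recurrence does not determine $E$ by itself, so we also compare the two
sides at one pole.  Put $m=7-2k$, which is $3$ or $1$.  Rename the last $m$
of the $t_a$ as $d_1,\dots,d_m$, and put
\[
B=s^2d_1\cdots d_m=\frac{h^n}{Yt_1\cdots t_n}.
\]
The pole in question is $B=1$.  We study it for small $p$.  Fix $0<q<1$ and
$\eta=\pm1$, and set
\begin{equation}\label{eq:scale}
h=\eps^n,\qquad p=\eps^{2n}/q,\qquad t_i=\eps^{n-1}/u_i\quad(1\le i\le n).
\end{equation}
With $Y_0=\eta S^2/s^2$, the balancing condition $S^2T=\eta h^{n-1}$ becomes
\begin{equation}\label{eq:fibre}
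u_1\cdots u_n=Y_0B,
\end{equation}
and then $Y=\eps^nY_0$.  We always take $|u_i|<|Y_0|^{1/n}$.

The remaining parameters $(s,\xi,c,d_1,\dots,d_m)$ are nonzero and satisfy
$|c|<1$ and $|s^2\xi^{\pm3}|<1$; omit $c$ when $k=2$.  They range over
$\cU=\cU_0\cup\cU_1$, where
\begin{align*}
\cU_0&:\quad |s_\alpha|<q^2,\quad |d_j|<q^{-1/2},\\
\cU_1&:\quad |s_\alpha^2d_1\cdots d_m|<1,\quad 1<|d_j|<q^{-1/2}.
\end{align*}
Both sets are connected and they overlap, so $\cU$ is connected.  On $\cU$
we have $|B|<1$, and $M$ is given by its defining integral for small $\eps$.

To continue $E$ to $\cU$ we must move contours; compare
\cite[\S10]{xforms}.  Call a cycle $C$ {\em symmetric} if integration over
$C$ against $dz/z$ is unchanged by $z\mapsto1/z$.  For a Weyl invariant
function $f$ on the torus of $\Spin(2r)$, let
\[
I_r^C(a_1,a_2,\dots;f)=\frac{\kappa^r}{2^{r-1}r!}\int_{C^r}
f(z)\,\frac{\prod_{l,i}\Gamma(a_lz_i^{\pm1})}
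{\prod_{i<j}\Gamma(z_i^{\pm1}z_j^{\pm1})}
\prod_i\frac{dz_i}{2\pi\sqrt{-1}z_i},
\]
where $f$ is averaged over the two sheets.  We omit $C$ when it is the unit
circle.

\begin{lem}\label{lem:res}
Let $r\ge3$.  Let $C$ and $C'$ be symmetric cycles such that $C-C'$ is
homologous to a small circle about $a_1$ minus a small circle about $1/a_1$.
Suppose that $f$ is holomorphic in the region involved, and that no other
pole is crossed.  Then
\begin{multline*}
I_r^C(a_1,a_2,\dots;f)=I_r^{C'}(a_1,a_2,\dots;f)\\
+\Gamma(a_1^2)\prod_{l>1}\Gamma(a_la_1^{\pm1})\,
I_{r-1}^{C'}(pqa_1,a_2,\dots;f|_{z_r=a_1}).
\end{multline*}
\end{lem}

\begin{proof}
The $2r$ residues at $z_i=a_1^{\pm1}$ contribute equally, by Weyl
invariance.  The one at $z_r=a_1$ gives the displayed gamma functions
divided by $\kappa$.  In each other variable it leaves
\[
\Gamma(a_1z_j^{\pm1})/\Gamma(a_1^{\pm1}z_j^{\pm1})=\Gamma(pqa_1z_j^{\pm1}).
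\]
This is regular at $z_j=a_1^{\pm1}$, so there are no further residues.
\end{proof}

For $|s_\alpha|<q^2$, the spinor factor of $\Delta$ is holomorphic in the
region $q^{1/2}<|z_i|<q^{-1/2}$.  So $E$ continues meromorphically to
$\cU_0$, using a symmetric cycle in this annulus that encloses the $d_j$ and
excludes their reciprocals.  When all $|d_j|>1$, we apply Lemma
\ref{lem:res} to $d_1,\dots,d_m$ in turn.  This expresses $E$ as a sum of
$2^m$ integrals over unit tori, indexed by the set $L$ of those $j$ for
which a residue was taken.  In the term $L$, the arguments of the spinor
factors have modulus at most $|s_\alpha|\prod_{j\in L}|d_j|^{1/2}$.  The sum
therefore continues $E$ meromorphically to $\cU_1$.  The term
$L=\{1,\dots,m\}$ is
\begin{multline}\label{eq:full}
\prod_{j\le l}\Gamma(d_jd_l)\prod_{j<l}\Gamma(pqd_jd_l)
\prod_{i,j}\Gamma(t_id_j^{\pm1})\\
\times I_{5-m}(t_1,\dots,t_n,pqd_1,\dots,pqd_m;f),
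\end{multline}
where $f$ is the spinor factor with $m$ of the $z_i$ set equal to
$d_1,\dots,d_m$.

\begin{lem}\label{lem:expand}
Under \eqref{eq:scale} and \eqref{eq:fibre}, the functions $E/Z$ and $M$ are
holomorphic near $\eps=0$.  Each of their Taylor coefficients is a finite
sum
\begin{equation}\label{eq:form}
\sum_{\lambda\in\mathbb Z^n,\ \lambda_n=0}u^\lambda f_\lambda,
\end{equation}
where the $f_\lambda$ are meromorphic functions on $\cU$, holomorphic where
all $|d_j|<1$.
\end{lem}

\begin{proof}
For $0<l<2n$, the function $\Gamma(\eps^lx)$ is a power series in $\eps$
with constant term $1$, whose coefficients are Laurent polynomials in $x$.
The same is true of $(x;q)\Gamma(x)$.  In $E/Z$, every factor that involves
a $u_i$ is of the first kind.  So the coefficients of $E/Z$ are Laurent
polynomials in $u$, and \eqref{eq:fibre} eliminates $u_n$.

In $M$, replace $y$ by $\eps y$.  Every factor that involves $y$ is then of
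the first kind, except for the roots and the factors $\Gamma(u_i/y_j)$.  So
each coefficient of $M$ is a finite linear combination of integrals
\begin{equation}\label{eq:whit}
\int_{y_1\cdots y_n=Y_0}g(y)\,
\frac{\prod_{i\ne j}(y_i/y_j;q)}{\prod_{i,j}(u_i/y_j;q)}\,dy.
\end{equation}
Here $g$ is a symmetric Laurent polynomial, and the coefficients of the
combination are Laurent polynomials in $u$, holomorphic on $\cU$.

We use three facts about the Macdonald polynomials $P_\nu=P_\nu(\,\cdot\,;q,0)$
\cite[Chapter VI, (4.13), (4.17), (9.5)]{Mac}.  The reciprocal of the
denominator in \eqref{eq:whit} is $\sum_\nu b_\nu P_\nu(u)P_\nu(1/y)$, with
constants $b_\nu$.  We have $P_{\nu+1^n}(y)=y_1\cdots y_nP_\nu(y)$.  The
$P_\nu$ are orthogonal on the unit torus for the weight
$\prod_{i\ne j}(y_i/y_j;q)$.  It follows that for $g=P_\nu$ only the
partitions congruent to $\nu$ modulo $1^n$ contribute to \eqref{eq:whit}.
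The integral is thus $P_\nu(u)$ times a function of $B$ alone, holomorphic
for $0<|B|<1$.  On the torus of integration every $g$ is a finite
combination of the $P_\nu$, and the lemma follows.
\end{proof}

We now approach $B=1$.  Take $|\xi|=1$, and take $s,\xi,c,d_2,\dots,d_m$
otherwise generic, with $|c|<1$, such that $d_2,\dots,d_m$ and
$d_1^0=1/(s^2d_2\cdots d_m)$ all have modulus between $1$ and $q^{-1/2}$.
Let $u^0$ have distinct entries of modulus $|Y_0|^{1/n}$ and product $Y_0$.
For real $\varrho<1$ close to $1$, put
\begin{equation}\label{eq:path}
u=\varrho u^0,\qquad d_1=\varrho^nd_1^0.
\end{equation}
These points lie over $\cU_1$, and $B=\varrho^n$.

\begin{thm}\label{thm:res}
As $\varrho\to1$, both $(1-B)M$ and $(1-B)E/Z$ converge to
\begin{equation}\label{eq:limit}
\kappa^{-1}\,\Phi(h/t_1,\dots,h/t_n)
\prod_{1\le i\le n}\prod_{1\le j\le m}\Gamma(t_i/d_j),
\end{equation}
uniformly for $\eps$ in a disc about $0$.
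\end{thm}

\begin{proof}
We begin with $M$.  Put $x_i=h/t_i$ and $A(y)=\prod_{i<j}(y_i-y_j)$.  We
have $\prod_{i\ne j}(1-y_i/y_j)=A(y)A(1/y)$, and Cauchy's determinant is
\[
\det\Bigl(\frac1{1-x_i/y_j}\Bigr)=\frac{A(x)A(1/y)}{\prod_{i,j}(1-x_i/y_j)}.
\]
Expanding the determinant and using symmetry in $y$ gives
\[
M=\frac{\kappa^{n-1}}{A(x)}\int_{y_1\cdots y_n=Y}
\frac{A(y)R(y)}{\prod_i(1-x_i/y_i)}\,dy,
\]
where
\[
R(y)=\Phi(y)\prod_{i,j}\Gamma\Bigl(\frac{h}{d_jy_i}\Bigr)
\frac{\prod_{i,j}\Gamma_1(x_i/y_j)}{\prod_{i\ne j}\Gamma_1(y_i/y_j)}.
\]
The function $R$ is holomorphic near the torus, uniformly up to $\varrho=1$.
Expand $AR$ there in the monomials $y^\nu$ with $\min_i\nu_i=0$.  For such a
monomial,
\[
\int_{y_1\cdots y_n=Y}\frac{y^\nu\,dy}{\prod_i(1-x_i/y_i)}
=x^\nu\sum_{l\ge0}\Bigl(\frac{x_1\cdots x_n}{Y}\Bigr)^l=\frac{x^\nu}{1-B}.
\]
In the limit $x$ lies on the torus, so $(1-B)M\to\kappa^{n-1}R(x)$.  Since
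$\Gamma_1(1)^n=\kappa^{-n}$, this is \eqref{eq:limit}.

For $E$, we will show that
\begin{equation}\label{eq:Elimit}
\frac{E}{\Gamma(B)}\longrightarrow K(h/t_1,\dots,h/t_n)
\prod_{j\le l}\Gamma(d_jd_l)\prod_{j}\prod_{v\in\cV}\Gamma(vd_j)
\prod_{i,j}\Gamma(t_id_j^{\pm1}).
\end{equation}
This suffices.  Indeed, with $x_i=h/t_i$ we have
$1/\Gamma(t_it_j)=\Gamma(x_ix_j)$ and $1/\Gamma(vt_i)=\Gamma(hx_i/v)$.  So
dividing \eqref{eq:Elimit} by $Z$ gives $\kappa$ times \eqref{eq:limit}.

In every term other than \eqref{eq:full}, the poles stay away from the unit
torus as $\varrho\to1$.  These terms are bounded, so only \eqref{eq:full}
contributes.  Let $\delta=(d_1\cdots d_m)^{1/2}$, chosen so that
$\delta\to1/s$.

\smallskip
{\em The case $k=2$.}  The integral in \eqref{eq:full} is over
$\Spin(4)=\SU(2)\times\SU(2)$.  In the coordinates $x=(z_1z_2)^{1/2}$ and
$w=(z_1/z_2)^{1/2}$, a vector with parameter $a$ contributes
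$\Gamma(ax^{\pm1}w^{\pm1})$, and
\[
f=\prod_{\alpha=1,2}\Gamma(s_\alpha\delta x^{\pm1},s_\alpha w^{\pm1}/\delta)
\prod_{1\le j\le3}
\Gamma(s_\alpha d_jx^{\pm1}/\delta,s_\alpha\delta w^{\pm1}/d_j).
\]
The only poles that approach the contour are $x=(s_\alpha\delta)^{\pm1}$,
and $(s_1\delta)(s_2\delta)=B$.  Move the $x$ contour across
$(s_1\delta)^{\pm1}\to\xi^{\pm1}$.  The new integral is bounded.  In the
residue, the factors $\Gamma(s_\alpha\delta x^{\pm1})$ and
$1/\Gamma(x^{\pm2})$ contribute
\[
\frac{\Gamma(B)\Gamma(s_2/s_1)}{\Gamma(1/s_1^2\delta^2)}\sim\Gamma(B).
\]
The rest of the integrand is evaluated at $x=\xi$.  There the factors
$\Gamma(pqd_j\xi^{\pm1}w^{\pm1})$ cancel against
$\Gamma(\xi^{\pm1}w^{\pm1}/d_j)$, leaving
\[
\prod_j\Gamma(s_1^2d_j,s_2^2d_j)\Gamma(s^2d_j)^2\,
\Bigl\la\Gamma(s^2\xi^{\pm1}w^{\pm1})
\prod_i\Gamma(t_i\xi^{\pm1}w^{\pm1})\Bigr\ra_{\SU(2)}.
\]
The bracket is $K(h/t_1,\dots,h/t_n)$.  Since $s^2d_1d_2d_3=1$, we also have
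\[
\prod_{j<l}\Gamma(pqd_jd_l)\prod_j\Gamma(s^2d_j)=1.
\]
This proves \eqref{eq:Elimit}.

\smallskip
{\em The case $k=3$.}  The integral in \eqref{eq:full} is over $\Spin(8)$.
The two half-spin representations occur with parameters $s_\alpha\delta$ and
$s_\alpha/\delta$ respectively.  By triality we may choose coordinates in
which the first of them is the vector representation.  The integral becomes
$I_4(s_1\delta,s_2\delta,s_3\delta;\tilde f)$, where $\tilde f$ is
holomorphic near the torus, uniformly up to $\varrho=1$.

Here $s_1\delta\to\xi^2$, $s_2\delta\to c$ and $s_3\delta\to\xi^{-2}$.  Let
$C'$ be a symmetric perturbation of the unit circle that passes inside
$\xi^2$ and outside $\xi^{-2}$, and apply Lemma \ref{lem:res} with
$a_1=s_1\delta$.  The integral $I_4^{C'}$ is bounded.  The residue has the
prefactor
\[
\Gamma(B)\,\Gamma(s_1^2d_1,\ s_1s_2d_1,\ s_2/s_1,\ s_3/s_1)
\sim\frac{\Gamma(B)}{\Gamma(c^2)}\prod_{v\in\cV}\Gamma(vd_1).
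\]
It multiplies an integral over $\Spin(6)=\SU(4)$, whose vector weights are
$w_jw_l$ with $j<l$.  In the limit the vector parameters are $pq\xi^2$, $c$
and $\xi^{-2}$.  The first and last cancel, and we may return to the unit
torus.

The two representations that make up $\tilde f$ now have weights
$\xi w_j,\,1/\xi w_j$ and $w_j/\xi,\,\xi/w_j$.  The first occurs with
parameters $t_1,\dots,t_n,pq/s^2$, and the second with parameters
$s^2\xi^2,s^2c,s^2\xi^{-2}$.  The two factors with parameter $pq/s^2$ cancel
against $\Gamma(s^2/\xi w_j)$ and $\Gamma(s^2\xi w_j)$.  What remains is the
integrand in the definition of $K(h/t_1,\dots,h/t_n)$, and
\eqref{eq:Elimit} follows.

All the contours used can be chosen independently of $\eps$.  After the
substitution $y\mapsto\eps y$ in $M$, all the integrands are holomorphic for
$\eps$ in a fixed disc.  The convergence is therefore uniform.
\end{proof}

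\section{The transformation}

\begin{thm}\label{thm:main}
Let $k\in\{2,3\}$ and $n=N+2k-7\ge2$.  For all admissible parameters,
\[
E(t)=Z(t)M(t).
\]
\end{thm}

\begin{proof}
Work in the setting of \eqref{eq:scale} and \eqref{eq:fibre}.  Suppose that
$E/Z-M$ is not identically zero, and let $D$ be its first nonzero Taylor
coefficient in $\eps$.  It has the form \eqref{eq:form}.

Take $s_\alpha$ and $d_j$ small.  Fix all parameters except $u$ and $d_1$,
and regard $D$ as a function of $u$, with $d_1$ determined by
\eqref{eq:fibre}.  Apply Theorem \ref{thm:recur} to the vector
$(t_1,\dots,t_n,qd_1,d_2,\dots,d_m)$, with $J=\{1,\dots,n+1\}$.  The term
$a=n+1$ is evaluated at $u$.  The term $a=i\le n$ is evaluated at the point
where $u_i$ is replaced by $qu_i$, and hence $B$ by $qB$.  As $\eps\to0$,
the coefficients of these terms, multiplied by $qd_1$, tend to
\[
1-B\qquad\text{and}\qquad-\prod_{j\ne i}(1-u_i/u_j)^{-1}
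\]
respectively.  For the second limit we have used
$t_i\theta(qd_1/t_i)=-qd_1\theta(t_i/qd_1)$.  Therefore
\begin{equation}\label{eq:lead}
(1-B)D(u)=\sum_{1\le i\le n}\ \prod_{j\ne i}\frac1{1-u_i/u_j}\,
D(u_1,\dots,qu_i,\dots,u_n).
\end{equation}
For fixed $B$ both sides are rational in $u$.  So \eqref{eq:lead} holds on
the whole hypersurface \eqref{eq:fibre}.

Choose real numbers $\gamma_1>\dots>\gamma_n$ with sum zero, such that
$\gamma_1,\dots,\gamma_{n-1}$ are linearly independent over $\mathbb Q$.
Among the $\lambda$ with $f_\lambda\not\equiv0$ in \eqref{eq:form}, take the
one that maximizes $\gamma\cdot\lambda$.  Replace $u_i$ by
$R^{\gamma_i}u_i$ in \eqref{eq:lead}, divide by $R^{\gamma\cdot\lambda}$,
and let $R\to\infty$.  The coefficient of the $i$th term tends to $0$ for
$i<n$ and to $1$ for $i=n$.  Since $\lambda_n=0$, we obtain
\[
(1-B)f_\lambda(d_1)=f_\lambda(qd_1).
\]
Thus $(B;q)f_\lambda$ is holomorphic on a punctured disc in $d_1$ and
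invariant under $d_1\mapsto qd_1$.  Its Laurent series shows that it is
independent of $d_1$.  By analytic continuation, its derivative in $d_1$
vanishes throughout $\cU$.

On the other hand, Theorem \ref{thm:res} and Cauchy's formula in $\eps$ show
that $(1-B)D\to0$ along every path \eqref{eq:path}.  The finitely many
monomials in \eqref{eq:form} are linearly independent as functions of $u^0$.
Hence $(1-B)f_\lambda\to0$, and so $(B;q)f_\lambda\to0$.  But this function
is constant along the path.  So $f_\lambda$ vanishes on an open piece of the
real hypersurface $|\xi|=1$ in $\cU$.  It follows that $f_\lambda\equiv0$, a
contradiction.

We have proved that $E=ZM$ when $q$ is real and $\eps$, $s_\alpha$, $d_j$
are small, and such parameters are admissible.  For each sign $\eta$, solve
the balancing condition for $t_N$.  The admissible set is then defined by
linear inequalities in the logarithms of the moduli of $q$, $h$ and the
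other parameters.  So it is connected, as are its slices with $q$ fixed.
The theorem follows by analytic continuation, first with $q$ fixed and then
in $q$.
\end{proof}

For $k=2$ this is already \eqref{eq:BCKS}.  For $k=3$ we must let $c\to1$,
and we use the following lemma.

\begin{lem}\label{lem:sphere}
Let a compact connected group $G$ act orthogonally on $V=\mathbb R^d$,
$d\ge3$, and transitively on the unit sphere.  Let $H$ be the stabilizer of
a unit vector $e$.  If the continuous class functions $f_c$ converge
uniformly to $f$ as $c\uparrow1$, then
\[
\lim_{c\uparrow1}\frac1{\Gamma(c^2)}
\Bigl\la f_c(z)\prod_{\nu}\Gamma(cz^\nu)\Bigr\ra_G=\la f|_H\ra_H,
\]
where $\nu$ runs over the weights of $V$, with multiplicity.
\end{lem}

\begin{proof}
The group $H$ is connected, since the sphere is simply connected.  Put
$\phi(x)=(px;p)(qx;q)$.  Weyl's integration formula gives
$\la f\ra_G=\int_Gf(g)\det_{\mathfrak g}\phi(g)\,dg$.  We also have
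\[
\det\nolimits_V\Gamma(cg)=\frac{\det_V\Gamma_1(cg)}{\det_V(1-cg)},\qquad
\frac{1-c^2}{\det_V(1-cg)}=\int_{|v|=1}\frac{1-c^2}{|v-cgv|^d}\,dv,
\]
where $dv$ has total mass one.  When integrating against a class function we
may take $v=e$.  The integrand is then the Poisson kernel at $ge$.  So the
measures $(1-c^2)\,dg/\det_V(1-cg)$, applied to class functions, converge to
Haar measure on $H$.

Now $\Gamma_1(x^{\pm1})\phi(x^{\pm1})=1$ and $\Gamma_1(1)\phi(1)=1$, so
$\det_V\Gamma_1(g)\det_V\phi(g)=1$.  As representations of $H$, we have
$\mathfrak g\oplus\mathbb R=\mathfrak h\oplus V$.  Hence on $H$,
\[
\det\nolimits_V\Gamma_1(g)\det\nolimits_{\mathfrak g}\phi(g)
=\kappa^{-1}\det\nolimits_{\mathfrak h}\phi(g).
\]
Since $(1-c^2)\Gamma(c^2)\to\kappa^{-1}$, the lemma follows.
\end{proof}

\begin{cor}\label{cor:BCKS}
The identity \eqref{eq:BCKS} holds for $k=2$, $N\ge5$, and for $k=3$,
$N\ge3$, whenever the parameters satisfy the conditions for admissibility
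other than those on $c$.
\end{cor}

\begin{proof}
Only $k=3$ remains.  Let $c\uparrow1$ in Theorem \ref{thm:main}, adjusting
$t_N$ to keep the parameters balanced.  The list $\cV$ tends to the list of
the $s^2\xi^{2j}$ with $|j|\le2$.  The group $\SU(4)$ acts transitively on
the unit sphere of the real representation with weights $w_jw_l$, with
stabilizer $\Sp(4)$.  The defining representation of $\SU(4)$ and its dual
both restrict to the defining representation of $\Sp(4)$.  By Lemma
\ref{lem:sphere}, $K(y)$ tends to $K_{\Sp}(y)$, and the convergence is
uniform in $y$.
\end{proof}

The same lemma gives the transformation for $\Spin(9)$.

\begin{cor}
Let $k\in\{2,3\}$, and suppose that $t=(t_1,\dots,t_{N-1},1)$ satisfies all
the conditions for admissibility except $|t_N|<1$.  Then
\begin{multline*}
\Bigl\la\prod_{a<N}\Bigl(\Gamma(t_a)
\prod_{1\le i\le4}\Gamma(t_az_i^{\pm1})\Bigr)
\prod_{1\le\alpha\le k}\ \prod_{\nu\in\{\pm1/2\}^4}\Gamma(s_\alpha z^\nu)
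\Bigr\ra_{\Spin(9)}\\
=M(t)\prod_{a\le b<N}\Gamma(t_at_b)
\prod_{v\in\cV}\Bigl(\Gamma(v)\prod_{a<N}\Gamma(vt_a)\Bigr).
\end{multline*}
\end{cor}

\begin{proof}
Divide Theorem \ref{thm:main} by $\Gamma(t_N^2)\prod_{a<N}\Gamma(t_at_N)$,
and let $t_N\uparrow1$, adjusting $t_1$.  Apply Lemma \ref{lem:sphere} to
the vector representation of $\Spin(10)$.  On restriction to $\Spin(9)$,
each other vector splits off a trivial summand.  This contributes a factor
$\Gamma(t_a)$, which cancels the limit of $\Gamma(t_at_N)$.
\end{proof}

\begin{rems}
The integral $E$ is symmetric in $s_1,s_2,s_3$, whereas the definition of
$M$ singles out $s_2$.  So Theorem \ref{thm:main} also gives
transformations among three $\SU(n)\times\SU(4)$ integrals, after analytic
continuation in $c$.
\end{rems}

\begin{rems}
The restriction $k\le3$ enters twice.  The recurrence \eqref{eq:recur} needs
$n+1\le N$, and Lemma \ref{lem:key} has room for only six numbers $g_l$.
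Likewise the pole $B=1$ involves $7-2k$ of the vectors, and has no analogue
of this form for $k\ge4$.  A proof of \eqref{eq:BCKS} for four or more
spinors will therefore need a further idea.
\end{rems}

\end{document}
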